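\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat{h}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

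\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[The smallest point on a typical elliptic curve]%
{On the smallest rational point on a typical elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that almost all elliptic curves $E/\Q$, ordered by their
  naive height $H(E)$, have no non-zero rational point of canonical
  height less than $(23/12 - \eps) \log H(E)$. Le Boudec proved this
  with $7/24$ in place of $23/12$. Our proof compares the $4$-covering
  and the $5$-covering attached to a point. We deduce that almost all
  plane cubics with coefficients at most $T$ have no rational point of
  height less than $T^{19/3-\eps}$.
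\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E/\Q$ has a unique equation $y^2 = x^3 + ax + b$ in
which $a$ and $b$ are integers and no prime $p$ satisfies both
$p^4 \mid a$ and $p^6 \mid b$. Its {\em height} is
$H(E) = \max(4|a|^3, 27b^2)$ and its {\em discriminant} is
$\Delta = -16(4a^3 + 27b^2)$. Let $\FF(X)$ be the set of these equations
with $H(E) < X$. Its size is asymptotic to a constant times $X^{5/6}$. A
property holds for {\em almost all} elliptic curves if it fails for
$o(X^{5/6})$ members of $\FF(X)$. We normalise the canonical height by
\[ \hh(P) = \tfrac12 \lim_{k \to \infty} 4^{-k} h(x(2^k P)). \]

Lang \cite{Lang} conjectured that a point of infinite order has
canonical height at least a constant times the logarithm of the minimal
discriminant. Hindry and Silverman \cite{HS} proved this for curves of
bounded Szpiro ratio. On a typical curve the points should be very much
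larger, and Le Boudec \cite{LB} conjectures that
$\hh(P) > H(E)^{1/12-\eps}$ for almost all $E$. He proves that
$\hh(P) > c \log H(E)$ for almost all $E$ when $c < 7/24$, by counting
solutions to the Weierstrass equation, and he raises the problem of
improving this constant. We increase it by a factor of more than six.

\begin{Theorem}
\label{thm1}
Let $c < 23/12$. The number of $E \in \FF(X)$ having a non-zero point
$P \in E(\Q)$ with $\hh(P) \le c \log X$ is $o(X^{5/6})$. In particular,
for almost all $E$, every non-zero $P \in E(\Q)$ satisfies
\[ \hh(P) > c \log H(E). \]
\end{Theorem}

A positive proportion of elliptic curves have rank one \cite{BSk}. So
the conclusion also holds for almost all curves of positive rank, which
is the form in which the result of \cite{LB} is stated. The theorem is
unconditional. It does not prove Le Boudec's conjecture, since the lower
bound remains logarithmic in $H(E)$.

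There is a consequence for plane cubics. Bhargava \cite{Bcubic} showed
that a positive proportion of them have a rational point. We prove that
such a point is nearly always large. Here the height of a point of
$\PP^2(\Q)$ is the largest absolute value of its co-ordinates, when these
are coprime integers.

\begin{Theorem}
\label{thm2}
Let $\tau < 19/3$. Among the ternary cubic forms with integer
coefficients in $[-T,T]$, the proportion having a rational zero of
height at most $T^\tau$ tends to $0$ as $T \to \infty$.
\end{Theorem}

The usual approach to a statement of this kind is to fix the point and
count the forms vanishing there. At $\tau = 10/3$ there are already as
many points as forms. We avoid this difficulty by counting the following
data in place of the points.

A point $P \in E(\Q)$ lifts to a point $z$ on an intersection of two
quadrics in $\PP^3$. For most $E$ the quadrics can be chosen with
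coefficients of size $X^{1/24}$. We record only their restrictions to the
plane $x_4 = 0$, the integer $m = z_4$, and the reduction of $z$ mod $m$
as a projective point. There are about $X^{1/2} M$ such records with
$m \le M$. The record determines a hyperplane section of the
$5$-covering attached to $P$. For most $E$ this covering also has a small
model, and we deduce that each record is shared by only
$O(1 + X^{1/4}/m)$ such curves. The resulting bound is non-trivial for
$M < X^{1/3-\eps}$. Since $\hh(P)$ is close to
$\frac{7}{12} \log X + 4 \log m$, we arrive at the constant
$\frac{7}{12} + \frac43 = \frac{23}{12}$.

The small models are supplied by the work of Bhargava and Shankar
\cite{BS4}, \cite{BS5} on $4$-Selmer and $5$-Selmer groups. The idea of
using such orbit counts to exclude points of small height is due to Laga
and Thorne \cite{LT}, who applied it to $2$-descent on Jacobians of odd
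hyperelliptic curves. Hyperplane sections of minimal genus one models
were used by Radi\v{c}evi\'c \cite{Rad} to construct splitting fields of
small discriminant.

Section~\ref{sec:models} collects what we need about genus one models.
In Section~\ref{sec:heights} we compare heights on a covering and on its
Jacobian, and in Section~\ref{sec:small} we show that small models
usually exist. The counting argument occupies
Sections~\ref{sec:sections} and~\ref{sec:count}.
Theorem~\ref{thm2} is deduced in Section~\ref{sec:cubics}.

\section{Genus one models and unprojection}
\label{sec:models}

A {\em model of degree} $3$, $4$ or $5$ is respectively a cubic form in
$x_1,x_2,x_3$, a column of two quadratic forms in $x_1, \ldots, x_4$, or
an alternating $5 \times 5$ matrix of linear forms in $x_1, \ldots, x_5$.
A model $\Phi$ of degree $n$ defines a subscheme
$C_\Phi \subset \PP^{n-1}$. When $n = 5$ its equations are the
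$4 \times 4$ Pfaffians. We put $d = 1,2,5$ according as $n = 3,4,5$, so
that a model has $10d$ coefficients. For a real model, form or vector,
$|\cdot|$ denotes the largest absolute value of a coefficient.

Let $A \in \GL_d$ and $B \in \GL_n$. We define
\[ [A,B]\Phi = \begin{cases} A \, \Phi(Bx) & \text{if } n = 3,4, \\
   A \, \Phi(Bx) A^T & \text{if } n = 5. \end{cases} \]
The {\em determinant} of $[A,B]$ is $\det A \det B$ in the first case and
$(\det A)^2 \det B$ in the second. When $n = 3$ or $4$ the curve $C_\Phi$
carries the residue differential
\[ \omega_\Phi = \frac{x_1^2 \, \mathrm{d}(x_2/x_1)}
   {\partial \Phi/\partial x_3}
   \quad \text{ or } \quad
   \omega_\Phi = \frac{x_1^2 \, \mathrm{d}(x_2/x_1)}
   {\partial(\Phi_1,\Phi_2)/\partial(x_4,x_3)}. \]

\begin{Theorem}
\label{thm:inv}
There are polynomials $c_4$, $c_6$ and $\Delta = (c_4^3 - c_6^2)/1728$
over $\Z$ in the coefficients of a model, homogeneous of degrees $4d$,
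$6d$ and $12d$. A transformation multiplies them by the $4$th, $6$th and
$12$th powers of its determinant. Over a field they have the following
properties.
\begin{enumerate}
\item $C_\Phi$ is a smooth curve of genus one exactly when
  $\Delta(\Phi) \ne 0$.
\item If $\Delta(\Phi) \ne 0$ and the characteristic is $0$, then the
  Jacobian of $C_\Phi$ is
  \[ E_\Phi : \quad y^2 = x^3 - \tfrac{1}{48} c_4(\Phi) x
     - \tfrac{1}{864} c_6(\Phi). \]
  For $n = 3,4$ there is a unique such identification under which
  $\omega_\Phi$ corresponds to $\mathrm{d}x/2y$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
See \cite[Theorem 4.4 and Propositions 2.3 and 5.23]{Finv}.
\end{Proof}

We call $\Phi$ {\em non-singular} if $\Delta(\Phi) \ne 0$. The
{\em covering map} $\pi : C_\Phi \to E_\Phi$ then sends a point $z$ to the
class of $nz - D$, where $D$ is a hyperplane section. If $z$ is rational,
then up to sign $C_\Phi$ is the $n$-covering determined by the class of
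$\pi(z)$ mod~$n$.

\begin{Lemma}
\label{lem:exist}
Let $E \in \FF(X)$ and $P \in E(\Q)$. There is an integral model $Q$ of
degree $4$ with $E_Q = E$, and a point $z \in C_Q(\Q)$ with
$\pi(z) = \pm P$.
\end{Lemma}
\begin{Proof}
By \cite[Theorem 1.1]{CFS} the $4$-covering determined by $P$ has an
integral model with the invariants of a minimal Weierstrass equation for
$E$. The invariants of our chosen equation for $E$ are $u^4$ and $u^6$
times these, for some integer $u$. We multiply one of the two quadrics
by~$u$.
\end{Proof}

\begin{Lemma}
\label{lem:proper}
Let $k = \R$ or $\Q_p$, and let $\Omega$ be a compact set of non-singular
models over $k$. If $\Phi$ and $[A,B]\Phi$ both lie in $\Omega$, then the
image of $(A,B)$ lies in a compact subset of
$\PGL_d(k) \times \PGL_n(k)$ depending only on $\Omega$.
\end{Lemma}
\begin{Proof}
The group $G = \PGL_d \times \PGL_n$ acts on the affine open subset
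$Y = \{ \Delta \ne 0 \}$ of the projective space of models. The
stabilisers are finite, since they embed in the group of projective
automorphisms of $C_\Phi$. So all orbits in $Y$ are closed, and all
points of $Y$ are properly stable. By \cite[Corollary 2.5]{GIT} the
morphism $G \times Y \to Y \times Y$ is proper. It therefore induces a
proper map on $k$-points.
\end{Proof}

Given a linear form $\xi$, and columns $\alpha,\beta,\ell$ of three linear
forms each, we put
\[ \Phi(\xi,\alpha,\beta,\ell) = \begin{pmatrix}
   0 & \xi & \alpha^T \\ -\xi & 0 & \beta^T \\
   -\alpha & -\beta & J(\ell) \end{pmatrix}
   \quad \text{where} \quad
   J(\ell) = \begin{pmatrix} 0 & \ell_3 & -\ell_2 \\
   -\ell_3 & 0 & \ell_1 \\ \ell_2 & -\ell_1 & 0 \end{pmatrix}. \]
Let $Q = (Q_1,Q_2)^T$ be a non-singular model of degree $4$, and let
$z \in C_Q$ be the point defined by $\ell_1 = \ell_2 = \ell_3 = 0$. We may
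write $Q_1 = \ell \cdot \alpha$ and $Q_2 = \ell \cdot \beta$. Any model
$\Phi(x_5,\alpha,\beta,\ell)$ obtained in this way is called an
{\em unprojection} of $(Q,z)$.

\begin{Lemma}
\label{lem:unproj}
An unprojection $\Phi$ of $(Q,z)$ has the same invariants as $Q$.
Forgetting $x_5$ gives an isomorphism $C_\Phi \to C_Q$, under which the
hyperplane class of $C_\Phi$ becomes that of $C_Q$ plus $z$. In particular
the two covering maps agree at $z$, up to sign.
\end{Lemma}
\begin{Proof}
For the first two statements see \cite[Lemmas 2.3 and 2.4]{F5}. The last
holds because $5z - (D+z) = 4z - D$.
\end{Proof}

\section{Heights on models with nearly square-free discriminant}
\label{sec:heights}

From now on $K \ge 3$ is a fixed integer and $X$ is large. Implied
constants may depend on $K$, and on any implied constants in the
hypotheses.

\begin{Definition}
An integer $\Delta$ is {\em good} if
\[ |\Delta| \ge X/K \quad \text{ and } \quad
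   \prod_{p^2 \mid \Delta} p^{v_p(\Delta)} \le K. \]
\end{Definition}

Thus a good integer has $v_p(\Delta) \le 1$ for all $p > K$. In this
section we compute $\hh(\pi(z))$, up to a bounded error, on a small model
with good discriminant. General comparisons of this type were obtained
by Fisher and Sills \cite{FSills} using explicit covariants. In our
situation it is quicker to identify the model with the minimal regular
model of its Jacobian, in the manner of Sadek \cite{Sadek} and Fisher and
Sadek \cite[Section 4]{FSadek}.

\begin{Lemma}
\label{lem:regular}
Let $p \ge 5$, and let $\Phi$ be a model of degree $3$ or $4$ over $\Z_p$
with $v_p(\Delta(\Phi)) \le 1$. The scheme
$\CC \subset \PP^{n-1}_{\Z_p}$ defined by $\Phi$ is regular and flat. Its
special fibre is a geometrically integral curve lying in no hyperplane.
\end{Lemma}
\begin{Proof}
If $v_p(\Delta) = 0$ then $\CC$ is smooth. Suppose that
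$v_p(\Delta) = 1$. For $n = 3$ the main theorem of \cite{PS} says that
$\CC$ is regular, and that the only singularity of the special fibre is a
single node. A plane cubic with just one node is geometrically integral.

For $n = 4$ we work over the strict henselisation $\OO$ of $\Z_p$. Let
$M_1$ and $M_2$ be the Gram matrices of the quadrics. Up to a unit,
$\Delta$ is the discriminant of $\det(sM_1 + tM_2)$. After changing the
basis of the pencil, $M_1$ is invertible. The operator
$\theta = M_1^{-1} M_2$ is self-adjoint for $M_1$, and its characteristic
polynomial has discriminant of valuation $1$. So $\OO[\theta]$ is the
maximal order $\OO \times \OO \times \OO[\sqrt p]$, and $\OO^4$ is free of
rank one over it. A further change of basis of the pencil makes
$\theta = (\lambda,\mu,\sqrt p)$. Since all units of $\OO[\theta]$ are
squares, there are co-ordinates in which the quadrics are
\[ x_1^2 + x_2^2 + 2x_3x_4 \quad \text{ and } \quad
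   \lambda x_1^2 + \mu x_2^2 + x_3^2 + p x_4^2, \]
with $\lambda\mu(\lambda - \mu)$ a unit. The part of the special fibre
with $x_3 \ne 0$ is isomorphic to an open subset of a smooth conic. The
only other point is $(0:0:0:1)$. So the special fibre is an integral
complete intersection of two quadrics, and $\CC$ is flat. At $(0:0:0:1)$
the two equations are congruent to $2x_3$ and $p$ modulo the square of
the maximal ideal. So $\CC$ is regular there too.
\end{Proof}

If $P \in E(\Q)$ has $x(P) = u/w$ in lowest terms then we put
\[ h_X(P) = \log \max(|u|, X^{1/6} |w|), \]
with the convention that $(u,w) = (1,0)$ when $P = 0$.

\begin{Lemma}
\label{lem:naive}
Let $E$ be given by $y^2 = x^3 + ax + b$, where $a \ll X^{1/3}$ and
$b \ll X^{1/2}$ are integers and the discriminant is good. Then
$2\hh(P) = h_X(P) + O(1)$ for all $P \in E(\Q)$.
\end{Lemma}
\begin{Proof}
We have $x(2P) = \phi(u,w)/\psi(u,w)$, where the forms
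\[ \phi = u^4 - 2au^2w^2 - 8buw^3 + a^2w^4, \qquad
   \psi = 4w(u^3 + auw^2 + bw^3) \]
have resultant $\Delta^2$. A prime $p \ge 5$ divides both $\phi(u,w)$ and
$\psi(u,w)$ only if $P$ reduces to a singular point mod $p$. This cannot
happen for $p > K$, as the Weierstrass model is then regular. So the
greatest common divisor is $O(1)$. The pair $(aX^{-1/3},bX^{-1/2})$ lies
in a compact set on which the discriminant does not vanish. Therefore
\[ \max(|\phi|, X^{1/6}|\psi|) \asymp \max(|u|, X^{1/6}|w|)^4. \]
It follows that $h_X(2P) = 4h_X(P) + O(1)$. We apply this to
$P, 2P, 4P, \ldots$ and sum the resulting geometric series.
\end{Proof}

\begin{Proposition}
\label{prop:height}
Let $\Phi$ be an integral model of degree $n \in \{3,4\}$ with
$|\Phi| \ll X^{1/(12d)}$. Suppose that $\Delta(\Phi)$ is good and that
$E_\Phi$ has integer coefficients. If $z \in \Z^n$ is a primitive vector
on $C_\Phi$ and $P = \pi(z)$ is non-zero, then
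\[ \hh(P) = \frac{n^2 - n + 2}{24} \log X + n \log |z| + O(1). \]
\end{Proposition}
\begin{Proof}
Let $\UU$ be the smooth $\Q$-variety of pairs $(\Phi,z)$, where $\Phi$ is
non-singular and $z$ is a non-zero vector on $C_\Phi$. For such a pair we
choose a linear form $t$ with $t(z) = 1$, write
$\partial f = \mathrm{d}f/\omega_\Phi$, and form the Wronskian
\[ W(\Phi,z) = \det \big( \partial^{\,j-1} (x_i/t) \, (z)
   \big)_{1 \le i,j \le n}. \]
This does not depend on $t$, and is a regular function on $\UU$. It has
degree $dn(n-1)/2$ in $\Phi$ and degree $n$ in $z$. On each curve $C_\Phi$
it is a non-zero section of $\OO(n)$, and it vanishes at the $n^2$ points
of $\pi^{-1}(0)$. These zeros are therefore simple, and there are no
others.

The relative Jacobian of a family of genus one curves in characteristic
$0$, equipped with a nowhere vanishing differential, has a unique short
Weierstrass equation compatible with that differential. So by
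Theorem~\ref{thm:inv}(ii) the covering maps define a morphism from $\UU$
to the family of curves $E_\Phi$. As each covering map is \'etale, the
polar divisor of $x \circ \pi$ is twice the divisor of $W$. Hence
$V = W^2 \cdot (x \circ \pi)$ is regular on $\UU$, and $V$ and $W$ have no
common zero. The function $V$ has degree $d(n^2-n+2)$ in $\Phi$ and degree
$2n$ in $z$.

We now take $(\Phi,z)$ as in the statement. The product formula gives
\begin{equation}
\label{eqn:product}
 h_X(P) = \log \max(|V|, X^{1/6} W^2)
   + \sum_p \log \max(|V|_p, |W|_p^2).
\end{equation}
The pair $(X^{-1/(12d)}\Phi, z/|z|)$ lies in a fixed compact subset of
$\UU(\R)$. So the first term is
$\frac{1}{12}(n^2-n+2) \log X + 2n \log|z| + O(1)$. For $p \le K$ the
valuation of $\Delta(\Phi)$ is bounded, and so $(\Phi,z)$ lies in a fixed
compact subset of $\UU(\Q_p)$. These primes contribute $O(1)$.

We claim that the primes $p > K$ contribute nothing. By
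Lemma~\ref{lem:regular} the scheme $\CC$ is the minimal regular model of
$C_\Phi$ over $\Z_p$. We may therefore identify it with the Weierstrass
model $\EE$ of $E_\Phi$, in such a way that $z$ becomes the zero section
$O$, and the hyperplane class on the generic fibre becomes $(n-1)O + P$.
The special fibre is an integral principal divisor, and so
$\OO_{\CC}(1) \cong \OO_{\EE}((n-1)O + P)$. The global sections of this
sheaf form a free $\Z_p$-module of rank $n$. The $x_i$ are a basis,
because they are linearly independent on the special fibre.

The section $O$ lies in the smooth locus, where $\omega_\Phi$ generates
the relative differentials. Since $p \ge 5$, it follows that $W$ is a unit
times the determinant of the restriction map
\[ H^0\big(\EE, \OO_{\EE}((n-1)O + P)\big) \longrightarrow
   H^0\big(nO, \OO_{\EE}((n-1)O + P)|_{nO}\big). \]
We filter both sides by the order of the pole along $O$. For $j \ge 0$ we
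have $H^1(\EE, \OO_{\EE}(jO+P)) = 0$. So the map is an isomorphism on each
graded piece, except possibly the piece
$H^0(\EE,\OO_{\EE}(P)) = \Z_p \to \OO_{\EE}(P)|_O$. The cokernel of this
last map has length equal to the intersection number $(P \cdot O)$. Thus
\[ v_p(W) = (P \cdot O) = \tfrac12 \max(0, -v_p(x(P))), \]
and $\max(|V|_p,|W|_p^2) = 1$ as claimed. The proposition now follows
from~(\ref{eqn:product}) and Lemma~\ref{lem:naive}.
\end{Proof}

\section{Most coverings have small models}
\label{sec:small}

We show next that the hypotheses of Proposition~\ref{prop:height}, and
similar conditions in degree $5$, can be met outside a set of curves of
arbitrarily small density. We put
\[ S = X^{1/24} \quad \text{ and } \quad R = X^{1/60}. \]

\begin{Lemma}
\label{lem:good}
Let $\eta > 0$. If $K$ is large enough then, for all large $X$, at most
$\eta X^{5/6}$ curves in $\FF(X)$ have a discriminant that is not good.
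\end{Lemma}
\begin{Proof}
The area of the region $H < 1$, $|\Delta| < 1/K$ in the $(a,b)$-plane
tends to $0$ as $K \to \infty$. This deals with the first condition. By
\cite[Lemma 1]{LB} only $o(X^{5/6})$ curves have $p^2 \mid \Delta$ for some
$p > 4X^{1/10}$. There are $O(p^2)$ pairs $(a,b)$ mod $p^2$ with
$p^2 \mid \Delta$. So the primes with $Y < p \le 4X^{1/10}$ account for
$O(X^{5/6}/Y)$ curves, with an absolute implied constant. Having fixed a
large $Y$, we note that for each $p \le Y$ the density of pairs with
$p^k \mid \Delta$ tends to $0$ as $k \to \infty$.
\end{Proof}

For $n = 4,5$ let $\Gamma_n$ be the group of linear maps on models given
by the transformations $[A,B]$ of determinant $1$ with
$A \in \GL_d(\Z)$ and $B \in \GL_n(\Z)$. Let $Y_n$ be the set of
non-singular real models with $C_\Phi(\R) \ne \emptyset$. The height of a
model is $\max(4|a|^3,27b^2)$, where $a$ and $b$ are the coefficients of
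$E_\Phi$.

A non-singular rational model of degree $4$ is {\em irreducible} if the
binary quartic $\det(sM_1 + tM_2)$ has no rational linear factor. One of
degree $5$ is {\em irreducible} if $\pi^{-1}(0)$ has no rational point.
The binary quartic describes the $2$-covering through which the
$4$-covering factors. So a model with a rational point $z$ is irreducible
provided that $\pi(z) \notin 2E_\Phi(\Q)$ in degree $4$, or
$\pi(z) \notin 5E_\Phi(\Q)$ in degree $5$.

\begin{Theorem}
\label{thm:BS}
Let $n = 4$ or $5$. The quotient by $\Gamma_n$ of the set of models in
$Y_n$ of height less than $1$ has finite Euclidean volume $v_n$. The
number of $\Gamma_n$-orbits of irreducible integral models in $Y_n$ of
height less than $X$ is $(v_n + o(1)) X^{5/6}$.
\end{Theorem}
\begin{Proof}
See \cite[Theorem 10]{BS4} and \cite[Theorem 12]{BS5}, where our
irreducible models are called strongly irreducible. In each case the
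leading constant is obtained, in Section 3 of the paper cited, as the
volume of a fundamental domain.
\end{Proof}

We identify the alternating $5 \times 5$ matrices with vectors of length
$10$. A non-singular rational model $\Phi$ of degree $5$ is then a linear
map $\Q^5 \to \Q^{10}$. It is injective, since $C_\Phi$ is not a cone. Let
$\Lambda(\Phi)$ be the rank $5$ lattice of integer vectors orthogonal to
its image.

\begin{Definition}
A non-singular integral model $Q$ of degree $4$ is {\em reduced} if
$|Q| \le KS$. A non-singular integral model $\Phi$ of degree $5$ is
{\em reduced} if $|\Phi| \le KR$ and every non-zero $w \in \Lambda(\Phi)$
has $|w| \ge R/K$.
\end{Definition}

\begin{Proposition}
\label{prop:reduced}
Let $\eta > 0$. If $K$ is large enough then, for all large $X$, all but at
most $\eta X^{5/6}$ of the orbits in Theorem~\ref{thm:BS} contain a
reduced model.
\end{Proposition}
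\begin{Proof}
By Lemma~\ref{lem:proper} the group $\Gamma_n$ acts properly
discontinuously on $Y_n$. It acts freely outside a closed set of measure
zero. So there is a finite union of closed boxes $\Omega \subset Y_n$,
consisting of inequivalent models of height less than $1$, with
$\vol(\Omega) > v_n - \eta/3$. The set $X^{1/(12d)} \Omega$ contains
$(\vol(\Omega) + o(1)) X^{5/6}$ integral models, and these lie in distinct
orbits.

A model is reducible when it lifts to a rational point on a certain finite
\'etale cover of the variety of non-singular models. This cover has no
component of degree $1$, because irreducible models exist. By Hilbert's
irreducibility theorem \cite[Chapter 13]{Serre} only $o(X^{5/6})$ of our
models are reducible. In degree $4$ the result now follows from
Theorem~\ref{thm:BS}.

In degree $5$ we must also remove the models for which $\Lambda(\Phi)$
contains a primitive vector $w$ with $|w| < R/K$. The lattice of integer
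vectors orthogonal to $w$ has covolume $\asymp |w|$, and has a basis of
vectors of size $O(|w|)$. So it contains $O(R^9/|w|)$ vectors of size
$O(R)$. The number of models to be removed is therefore
\[ \ll \sum_{0 < |w| < R/K} (R^9/|w|)^5 \ll R^{50}/K^5 = X^{5/6}/K^5. \]
Here the implied constants depend on $\Omega$ but not on $K$.
\end{Proof}

\section{Marked plane sections}
\label{sec:sections}

In this section we attach to a pointed quadric intersection the record
described in the introduction. We bound the number of records, and then
examine what a record tells us about the unprojection. The first step is
to choose the plane.

\begin{Lemma}
\label{lem:coords}
Let $z \in \Z^4$ be primitive. After a change of co-ordinates by a matrix
in $\GL_4(\Z)$ with entries $O(1)$, the integer $z_4$ is positive, has no
prime factor $p \le K$, and satisfies $z_4 \gg |z|$.
\end{Lemma}
\begin{Proof}
Let $N = K!$. There is a linear form $t_0$, with integer coefficients in
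$[0,N)$, such that $t_0(z) \equiv 1 \pmod N$. Choose $i$ with
$|z_i| = |z|$ and let $t = t_0 + 5Nx_i$. Then $t(z)$ is coprime to $N$ and
$|t(z)| \ge N|z|$. We divide $t$ by its content, adjust its sign, and take
the result as the fourth co-ordinate.
\end{Proof}

Applying the lemma to a point on a reduced model gives a pair of the
following kind, for a suitable constant $K_1$ depending only on $K$.

\begin{Definition}
An {\em admissible pair} $(Q,z)$ consists of an integral model $Q$ of
degree $4$ and a primitive vector $z \in \Z^4$ on $C_Q$ such that
\begin{enumerate}
\item $|Q| \le K_1 S$, $E_Q \in \FF(X)$, and $\Delta(Q)$ is good;
\item the integer $m = z_4$ satisfies $m \ge |z|/K_1$, and has no prime
  factor $p \le K$.
\end{enumerate}
Its {\em marked section} is $(q_1,q_2,m,y)$, where
\[ q_i = Q_i(x_1,x_2,x_3,0) \quad \text{ and } \quad
   y = (z_1:z_2:z_3) \in \PP^2(\Z/m\Z). \]
We call $m$ the {\em modulus} of the marked section.
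\end{Definition}

We write $\rad(m)$ for the product of the primes dividing $m$, and
$\nu(m)$ for their number.

\begin{Lemma}
\label{lem:sections}
The number of marked sections of modulus $m$ is
\[ O\big( X^{1/2} \, 4^{\nu(m)} m/\rad(m) \big). \]
\end{Lemma}
\begin{Proof}
There are $O(S^{12}) = O(X^{1/2})$ choices for $(q_1,q_2)$. The point $y$
is a common zero of $q_1$ and $q_2$ mod $m$. Let $p^k$ exactly divide $m$,
with $k \ge 1$. Then $p > K$ and Lemma~\ref{lem:regular} applies. The
reduction of $C_Q$ is an integral curve of degree $4$, not contained in
the plane $x_4 = 0$. So $q_1$ and $q_2$ have at most four common zeros in
$\PP^2(\F_p)$. By regularity $z$ reduces to a smooth point, where the
$2 \times 4$ Jacobian matrix of $Q$ has rank $2$. Deleting its last column
leaves a non-zero matrix. So $y$ mod $p$ is a smooth point on one of the
conics $q_i = 0$, and it has exactly $p^{k-1}$ lifts to points of that
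conic mod $p^k$. There are therefore at most $4p^{k-1}$ possibilities for
$y$ mod~$p^k$.
\end{Proof}

\begin{Proposition}
\label{prop:unproj}
To each marked section $\sigma$, of modulus $m$, we may attach an
alternating matrix $\Psi$ of integral linear forms in $x_1,x_2,x_3,x_5$,
and a matrix $A \in \GL_5(\R)$, with the following property. Every
admissible pair with marked section $\sigma$ has an integral unprojection
$\Phi$ such that
\begin{enumerate}
\item setting $x_4 = 0$ in $\Phi$ gives $\Psi$;
\item $\Phi = [A,B]\Phi_0$, where $\Phi_0$ is a real model with
  $|\Phi_0| \ll 1$ and $|\Delta(\Phi_0)| \gg 1$, and $B$ is a real matrix
  with determinant $m/S^2$ and fourth row $(0,0,0,1,0)$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
We first make some choices that involve only $\sigma$. Let
$\bar x = (x_1,x_2,x_3)^T$. The integral linear forms in $\bar x$ that
vanish at $y$ mod $m$ form a lattice of index $m$. Choose a basis
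$\bar\ell = L \bar x$ with $\det L = m$. Choose also columns $\bar\alpha$
and $\bar\beta$ of integral linear forms in $\bar x$ with
\[ q_1 = \bar\ell \cdot \bar\alpha \quad \text{ and } \quad
   q_2 = \bar\ell \cdot \bar\beta. \]
To see that these exist, we use $\SL_3(\Z)$ to move $y$ to $(0:0:1)$. The
lattice is then spanned by $x_1,x_2,mx_3$, and the coefficient of $x_3^2$
in $q_i$ is divisible by~$m$.

Now let $(Q,z)$ be an admissible pair with marked section $\sigma$. Put
\[ \ell^0_i = x_i - (z_i/m) x_4 \quad (i = 1,2,3)
   \qquad \text{ and } \qquad \ell = L \ell^0. \]
Setting $x_4 = 0$ identifies the integral linear forms vanishing at $z$
with the lattice above. So $\ell$ is a basis for these forms. We have
$Q_1 - \ell \cdot \bar\alpha = x_4 \gamma$ for an integral linear form
$\gamma$. Evaluating at $z$ shows that $\gamma(z) = 0$, and hence
$\gamma = \ell \cdot e$ for some $e \in \Z^3$. Then
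$\alpha = \bar\alpha + x_4 e$ satisfies $Q_1 = \ell \cdot \alpha$. We
define $\beta$ in the same way. The unprojection
$\Phi = \Phi(x_5,\alpha,\beta,\ell)$ satisfies (i) with
$\Psi = \Phi(x_5,\bar\alpha,\bar\beta,\bar\ell)$.

We repeat this construction over $\R$ for the model $Q/S$, using $\ell^0$
in place of $\ell$, and the gradients of $q_1/(2S)$ and $q_2/(2S)$ in
place of $\bar\alpha$ and $\bar\beta$. This gives
\[ Q_1/S = \ell^0 \cdot \alpha^0 \quad \text{ and } \quad
   Q_2/S = \ell^0 \cdot \beta^0, \]
where the restrictions of $\alpha^0$ and $\beta^0$ to $x_4 = 0$ depend only
on $\sigma$. Let $\Phi_0 = \Phi(x_5,\alpha^0,\beta^0,\ell^0)$. Since
$Q/S$ and the ratios $z_i/m$ are bounded, we have $|\Phi_0| \ll 1$. By
Lemma~\ref{lem:unproj} we have
$|\Delta(\Phi_0)| = |\Delta(Q)|/X \ge 1/K$.

It remains to relate $\Phi$ and $\Phi_0$. The column
$L^T\alpha/S - \alpha^0$ is a linear syzygy of the three independent forms
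$\ell^0_i$. It is therefore a Koszul syzygy, that is,
\[ L^T\alpha/S = \alpha^0 + J(\ell^0)^T u \]
for a unique $u \in \R^3$. Setting $x_4 = 0$ shows that $u$ depends only on
$\sigma$. The same holds for the vector $u'$ defined using $\beta$. Let $N$
be the unipotent matrix that adds to the first and second rows the
combinations of the last three rows given by $u$ and $u'$. Then
\[ N \Phi_0 N^T
   = \Phi(x_5 + \kappa, \, L^T\alpha/S, \, L^T\beta/S, \, \ell^0) \]
for some linear form $\kappa$ in $x_1, \ldots, x_4$. We put
\[ A = \Diag\big(S/\sqrt m, \, S/\sqrt m, \, \sqrt m \, L^{-T}\big) \, N. \]
This matrix depends only on $\sigma$. The identity
$G J(\ell^0) G^T = J(\det(G) \, G^{-T} \ell^0)$, valid for
$G \in \GL_3$, shows that
\[ A \Phi_0 A^T
   = \Phi\big( (S^2/m)(x_5 + \kappa), \alpha, \beta, \ell \big). \]
So (ii) holds with $Bx = (x_1, \ldots, x_4, (m/S^2) x_5 - \kappa)^T$.
\end{Proof}

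\begin{Remark}
In Bhargava's parametrisations \cite{B4}, \cite{B5} the pair $(q_1,q_2)$
corresponds to a quartic ring and $\Psi$ to a quintic ring. The five
points defined by $\Psi$ are the four points defined by $(q_1,q_2)$
together with $z$. We shall not need this interpretation.
\end{Remark}

\section{A marked section nearly determines the curve}
\label{sec:count}

We now show that few reduced models of degree $5$ can share a hyperplane
section, and use this to prove Theorem~\ref{thm1}.

\begin{Lemma}
\label{lem:fibre}
Let $\Phi$ be a reduced model of degree $5$, and let $t$ be a primitive
integral linear form. Let $U \subset \Q^{10}$ be the image under $\Phi$ of
the hyperplane $t = 0$. The reduced models $\Phi'$ whose image contains
$U$ define
\[ O(1 + R^{10}/|t|^5) \]
curves $C_{\Phi'}$, up to isomorphism over $\Q$.
\end{Lemma}
\begin{Proof}
Let $\Lambda$ be the lattice of integer vectors orthogonal to $U$. If
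$w \in \Lambda$ then the linear form $w \cdot \Phi(x)$ is integral and
vanishes where $t$ does. So it equals $jt$ for some $j \in \Z$. If
$|w| \ll R$ then $|j| \ll R^2/|t|$. Two vectors giving the same $j$ differ
by an element of $\Lambda(\Phi)$, and so are equal or at distance at least
$R/K$. Therefore $\Lambda$ contains $O(1 + R^2/|t|)$ vectors of size
$O(R)$.

Let $\Phi'$ be as in the statement. Then $\Lambda(\Phi') \subset \Lambda$.
The covolume of $\Lambda(\Phi')$ is at most that of $\Phi'(\Z^5)$, which
is $O(R^5)$. Its first minimum is at least $R/K$. By Minkowski's second
theorem it contains five independent vectors of size $O(R)$. There are
$O((1 + R^2/|t|)^5)$ choices for these vectors, and they determine the
image of $\Phi'$. Two models with the same image differ by a linear change
of the variables, and so define isomorphic curves.
\end{Proof}

We say that an admissible pair is {\em balanced} if the unprojection in
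Proposition~\ref{prop:unproj} is $\Gamma_5$-equivalent to a reduced model.

\begin{Proposition}
\label{prop:key}
Let $\sigma$ be a marked section of modulus $m$. As $(Q,z)$ runs over the
balanced admissible pairs with marked section $\sigma$, the number of
different curves $E_Q$ is $O(1 + X^{1/4}/m)$.
\end{Proposition}
\begin{Proof}
Let $\Psi$, $A$, $B$, $\Phi$ and $\Phi_0$ be as in
Proposition~\ref{prop:unproj}. We write $\Phi = [A_1,B_1]\Phi_1$ with
$\Phi_1$ reduced and $A_1,B_1 \in \GL_5(\Z)$. Then
\[ \Phi_1 = [A_1^{-1}A, \, BB_1^{-1}] \Phi_0. \]
By Lemma~\ref{lem:unproj} we have
$|\Delta(\Phi_1/R)| = |\Delta(Q)|/X \ge 1/K$. So $\Phi_1/R$ and $\Phi_0$
lie in a fixed compact set of non-singular models. By
Lemma~\ref{lem:proper} the matrices
\[ |\det A|^{-1/5} A_1^{-1} A \quad \text{ and } \quad
   (m/S^2)^{-1/5} B B_1^{-1} \]
are bounded, and so are their inverses.

If $A_1$ and $A_1'$ arise from two pairs with marked section $\sigma$ then,
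since $A$ is the same for both, $A_1^{-1}A_1'$ is a bounded integer matrix.
There are therefore $O(1)$ possibilities for $A_1$, and we may fix one of
them.

Let $t$ be the primitive linear form given by the fourth row of
$B_1^{-1}$. This is also the fourth row of $BB_1^{-1}$, and so
$|t|^5 \asymp m/S^2$. The matrix $B_1$ takes the hyperplane $x_4 = 0$ to
the hyperplane $t = 0$. The image of the latter under $\Phi_1$ is thus
\[ U = A_1^{-1} \, \Psi(\Q^4) \, A_1^{-T}, \]
which depends only on $\sigma$ and $A_1$. By Lemma~\ref{lem:fibre} the
number of possibilities for $C_{\Phi_1}$ is
\[ \ll 1 + R^{10} S^2/m = 1 + X^{1/4}/m. \]
Finally $E_Q$ is the Jacobian of $C_{\Phi_1}$, and distinct members of
$\FF(X)$ are not isomorphic.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm1}}
Only $o(X^{5/6})$ curves in $\FF(X)$ have a non-zero rational torsion
point \cite{HSn}. So it is enough to consider the set $\BB$ of curves in
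$\FF(X)$ having a point of infinite order with $\hh(P) \le c \log X$. Let
$\eta > 0$, and choose $K$ as in Lemma~\ref{lem:good} and
Proposition~\ref{prop:reduced}.

For each $E \in \BB$ we choose a point $P$ of infinite order with least
canonical height. It lies in neither $2E(\Q)$ nor $5E(\Q)$. Let $(Q,z)$ be
given by Lemma~\ref{lem:exist}. Then $Q$ is irreducible. After discarding
at most $2\eta X^{5/6}$ curves, we may assume that the discriminant is good
and that $Q$ is reduced. The change of co-ordinates in
Lemma~\ref{lem:coords} preserves the invariants, and makes $(Q,z)$
admissible. By Lemma~\ref{lem:unproj} its unprojection is an irreducible
model with the same invariants. After discarding at most $\eta X^{5/6}$
further curves, we may assume that $(Q,z)$ is balanced. In these steps we
have used that different curves give different orbits.

Proposition~\ref{prop:height} shows that
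\[ \hh(P) = \tfrac{7}{12} \log X + 4 \log m + O(1). \]
Since $c < 23/12$, there is a $\delta \in (0,1/12)$, depending only on $c$,
such that $m \le M = X^{1/3-\delta}$ when $X$ is large. By
Lemma~\ref{lem:sections} and Proposition~\ref{prop:key}, the number of
curves that remain is
\[ \ll X^{1/2} \sum_{m \le M} \frac{4^{\nu(m)}}{\rad(m)} (m + X^{1/4})
   \ll X^{1/2} M^{1+\delta} \sum_{m \ge 1}
   \frac{4^{\nu(m)}}{m^\delta \rad(m)}. \]
The last sum is the convergent product
$\prod_p \big(1 + 4/(p(p^\delta - 1))\big)$. So the number remaining is
$O(X^{5/6 - 2\delta/3})$. We conclude that
\[ \limsup_{X \to \infty} \, \#\BB / X^{5/6} \le 3\eta, \]
and $\eta$ was arbitrary.
\end{ProofOf}

\section{An application to plane cubics}
\label{sec:cubics}

To deduce Theorem~\ref{thm2} we must check that the exceptional curves in
Theorem~\ref{thm1} are not the Jacobians of too many soluble cubics. For an
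integral cubic $\Phi$ the equation $E_{6\Phi}$ has integer coefficients. We
put $X = C_0 T^{12}$, with $C_0$ an absolute constant large enough that
this equation has height less than $X$ whenever $|\Phi| \le T$. The
Jacobian of a non-singular such cubic is then isomorphic to a member of
$\FF(X)$. We call $\Phi$ {\em typical} if $|\Phi| \le T$, the integer
$\Delta(6\Phi)$ is good, and $C_\Phi$ has no rational flex.

\begin{Lemma}
\label{lem:typical}
Let $\eta > 0$. If $K$ is large enough then, for all large $T$, at most
$\eta T^{10}$ integral cubics with $|\Phi| \le T$ are not typical.
\end{Lemma}
\begin{Proof}
The upper density of the cubics with $p^2 \mid \Delta$ for some $p > Y$
tends to $0$ as $Y \to \infty$. This is the tail estimate in the
square-free sieve for ternary cubics, proved in \cite{Bsieve}; see also
\cite[Section 2]{BS3}. The primes $p \le Y$ and the size of the
discriminant are handled as in Lemma~\ref{lem:good}. The cubics with a
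rational flex have density zero by Hilbert's irreducibility theorem.
\end{Proof}

\begin{Lemma}
\label{lem:few}
An elliptic curve $E/\Q$ of rank $r$ is the Jacobian of $O(3^r)$ typical
cubics with a rational point.
\end{Lemma}
\begin{Proof}
Each such cubic is the image of $E$ under a linear system $|2O + P|$ with
$P \in E(\Q)$. Its orbit under $\PGL_3(\Q)$ depends only on the class of $P$
in $E(\Q)/3E(\Q)$, a group of order at most $3^{r+1}$. It therefore
suffices to show that each orbit contains $O(1)$ typical cubics.

Suppose that $\Phi$ and $\Phi' = \lambda \Phi(Bx)$ are both typical, with
$\lambda \in \Q^\times$ and $B \in \GL_3(\Q)$. If $p > K$ then by
Lemma~\ref{lem:regular} each of them defines the minimal regular model of
$E$ over $\Z_p$, and $E$ has Kodaira symbol $I_0$ or $I_1$. Under these
conditions a change of co-ordinates between two genus one normal curves is
a scalar multiple of an invertible integral matrix, by
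\cite[Theorem 4.5]{FSadek}. So the image of $B$ lies in $\PGL_3(\Z_p)$. At
the real place, and at each $p \le K$, it lies in a fixed compact set by
Lemma~\ref{lem:proper}. Since $\PGL_3(\Q)$ is discrete in the adelic
group, there are $O(1)$ possibilities for $B$ up to scalars. The content
of $\Phi'$ is at most $K$, so each of them gives $O(1)$ cubics $\Phi'$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm2}}
Let $\eta > 0$, and choose $K$ as in Lemma~\ref{lem:typical}. Suppose that
a typical cubic $\Phi$ has a rational zero $z$ of height at most $T^\tau$.
As $z$ is not a flex, the point $P = \pi(z)$ is non-zero.
Proposition~\ref{prop:height}, applied to $6\Phi$, gives
\[ \hh(P) \le \Big( \frac13 + \frac{\tau}{4} \Big) \log X + O(1). \]
Since $\frac13 + \frac{\tau}{4} < \frac{23}{12}$, Theorem~\ref{thm1} shows
that the Jacobian belongs to a set $\BB \subset \FF(X)$ of size
$o(X^{5/6})$.

Let $r(E)$ be the rank of $E$, and put $\theta = \log 3/\log 5$. The
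average size of the $5$-Selmer group is bounded \cite[Theorem 1]{BS5}. So
H\"older's inequality gives
\[ \sum_{E \in \BB} 3^{r(E)} \le (\#\BB)^{1-\theta}
   \Big( \sum_{E \in \FF(X)} 5^{r(E)} \Big)^{\theta} = o(X^{5/6}). \]
By Lemma~\ref{lem:few} the number of typical cubics with a zero of height
at most $T^\tau$ is $o(T^{10})$. There are at most $\eta T^{10}$ cubics that
are not typical, and $\eta$ was arbitrary.
\end{ProofOf}

\end{document}
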